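\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{FL}{The Frank--Langley Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\Nb}{\overline N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{Zeros of a meromorphic function and its second derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a meromorphic function $f$ in the plane and $k\geq3$, the Nevanlinna
characteristic of $f'/f$ can be estimated by the counting function of
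the zeros of $ff^{(k)}$. This goes back to a 1977 paper of Frank,
Hennekemper and Polloczek. We prove the estimate in the missing case
$k=2$, with an absolute constant and with multiplicities ignored. The
proof also gives inequalities for $ff''-\alpha f'^2$ and for $ff'-1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In 1959 Hayman \cite{Hay59} conjectured that if $f$ is meromorphic in
the plane, and $f$ and $f^{(k)}$ have no zeros for some $k\geq2$, then
\begin{equation}\label{eq:exceptions}
 f(z)=e^{Az+B}\qquad\text{or}\qquad f(z)=(Az+B)^{-m}.
\end{equation}
This became Problem~1.18 of his collection \cite{HL19}. Entire functions
were treated by Hayman and by Clunie \cite{Clu62}, and functions of
finite order with $k=2$ by Mues \cite{Mue71}. Frank \cite{Fra76} proved
the conjecture for $k\geq3$. The case $k=2$ took seventeen more years,
and was settled by Langley \cite{Lan93}. One can also allow finitely many
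zeros \cite{FHP77,Lan93}:

\begin{FL}
Let $f$ be meromorphic in the plane and $k\geq2$. If $f$ and $f^{(k)}$
have finitely many zeros, then $f'/f$ is rational.
\end{FL}

This is a theorem of Picard type, so one expects an inequality of
Nevanlinna type behind it. We use the standard notation of \cite{Hay64};
in particular, $\Nb$ counts points without multiplicity. For $k\geq3$,
Frank's Wronskian method does give such an inequality:
\begin{equation}\label{eq:FHP}
 T(r,f'/f)=O\left(\Nb\Bigl(r,\frac1{ff^{(k)}}\Bigr)+\log r\right)
\end{equation}
outside a set of finite measure. See Frank, Hennekemper and Polloczek
\cite{FHP77}, and Frank and Hellerstein \cite{FH86}, who also replace
$f^{(k)}$ by a linear differential polynomial.

The problem is whether \eqref{eq:FHP} holds for $k=2$. The treatment of
the second derivative in \cite{FHP77} has a gap
\cite[Update~1.18]{HL19}, and Langley's proof gives no such estimate.
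The closest result known to us is also due to Langley \cite{Lan96}: if
$f$ is transcendental, not of the form $e^{Az+B}$, and
$N(r,1/(ff''))=o(T(r,f'/f))$, then
\[
 \limsup_{r\to\infty}\frac{\log N(r,1/(ff''))}{\log\log r}\geq2.
\]
Yamanoi's proof of the Gol'dberg conjecture \cite{Yam13} gives
$\Nb(r,f)\leq N(r,1/f'')+o(T(r,f))$ outside an exceptional set. This
does not solve the problem, because $T(r,f)$ can be exponentially
larger than $T(r,f'/f)$.

We show that the answer is positive.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $f$ is
meromorphic in the plane and $f''\not\equiv0$, then
\[
 T(r,f'/f)\leq C\left(\Nb\Bigl(R,\frac1{ff''}\Bigr)
       +\log\frac{R^2}{R-r}\right)+O(1),\qquad 1\leq r<R,
\]
where the last term is bounded by a constant depending only on $f$.
In particular, \eqref{eq:FHP} holds for $k=2$.
\end{thm}

It follows that no function satisfies the hypotheses of the result
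quoted from \cite{Lan96}, and that the order of $f'/f$ always equals the
exponent of convergence of the distinct zeros of $ff''$.

Two related theorems of Picard type receive quantitative forms as well.
The first concerns $ff''-\alpha f'^2$ and is due to Mues \cite{Mue78},
Bergweiler \cite{Ber95} and Langley \cite{Lan94}. Our version is
Theorem~\ref{thm:quadratic}, which also covers second order linear
differential polynomials with polynomial coefficients. The second is the
solution of Hayman's problem on $ff'$ by Bergweiler and Eremenko
\cite{BE95}; see Theorem~\ref{thm:product}.

The local part of our proof resembles the scheme by which Eremenko, Ng and
Zhang \cite{ENZ26} classified entire solutions of Briot--Bouquet
equations. They reduce to functions of exponential type, exploit a
sublinear estimate, and locate finitely many frequencies with the
Laplace--Borel transform. They then rule out an edge of the indicator
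diagram, because the zeros which it creates have forbidden
multiplicities. We adapt this last step to rescaling limits of $f'/f$, with
residues in the role of multiplicities. The global part turns the local
estimate into an inequality. There we measure $f/f'$ in units of the
distance to the nearest zero of $ff''$, and show that each such zero
accounts for a bounded amount of spherical area.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:reduction} rewrites the problem in terms of a Riccati
expression and states a local and a global proposition. The local one is
proved in Section~\ref{sec:borel} and the global one in
Section~\ref{sec:area}. In Section~\ref{sec:completion} we combine them
and give consequences and examples.

\medskip
\noindent\textbf{Other sources of the ideas.}
The auxiliary functions $g,\psi$ below and their constant Wronskian come
from Frank's method. Without lower order terms,
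Proposition~\ref{prop:local} is essentially a normality criterion of
Bergweiler \cite{Ber01}, who proved it differently; the condition on sums
of residues is taken from his work. The splitting of a punctured plane
into a thick part and long annuli is standard, and was used in value
distribution by Yamanoi \cite{Yam13}. The main new ingredient is
Proposition~\ref{prop:global}.

\section{A Riccati expression and reduction of the problem}
\label{sec:reduction}

We write $\D$ for the unit disk, $\N=\{1,2,\ldots\}$, and
$u^\#=|u'|/(1+|u|^2)$.

Call a set $S\subset\C$ \emph{nonresonant} if, for some
$\delta\in(0,1]$,
\begin{equation}\label{eq:nonresonant}
 |s|\geq\delta,\qquad |s-1|\geq\delta,\qquad |s+s'-1|\geq\delta
 \qquad(s,s'\in S).
\end{equation}
Fix such a set. Let $\ell$ be meromorphic and $a,b$ holomorphic in a
domain. We say that the triple $(\ell,a,b)$ is \emph{$S$-admissible}
there if all poles of $\ell$ are simple, with residues in $S$, and
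\[
 Q=\ell'+\ell^2+a\ell+b
\]
has no zeros. At a simple pole $z_0$ with residue $s\in S$ we have
\begin{equation}\label{eq:double-pole}
 Q(z)\sim s(s-1)(z-z_0)^{-2}.
\end{equation}

Admissible triples arise from the differential polynomial
\begin{equation}\label{eq:P}
 P=ff''-\alpha f'^2+a_1ff'+a_0f^2,\qquad
 \alpha\in\C\setminus\bigl(\{1\}\cup\{1+1/m:m\in\N\}\bigr),
\end{equation}
where $a_0,a_1$ are polynomials. Theorem~\ref{thm:main} corresponds to
$\alpha=a_0=a_1=0$.

\begin{lem}\label{lem:admissible}
Let $f$ be nonconstant and meromorphic, $P\not\equiv0$, and
$\beta=1-\alpha$. There is a nonresonant set $S$, depending only on
$\alpha$, such that $(\beta f'/f,a_1,\beta a_0)$ is $S$-admissible
outside the zeros of $P$ if $\alpha\neq1/2$, and outside the zeros of
$fP$ if $\alpha=1/2$.
\end{lem}

\begin{proof}
For this triple $Q=\beta P/f^2$. A multiple zero of $f$ is a zero of
$P$, and when $\alpha=0$ so is a simple zero. Hence, in the domain
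considered, the residues of $\beta f'/f$ belong to
\[
 S=-\beta\N\quad\text{if }\alpha\in\{0,1/2\},\qquad
 S=\{\beta\}\cup(-\beta\N)\quad\text{otherwise}.
\]
The restrictions on $\alpha$ give $0,1\notin S$ and $1\notin S+S$. Since
$S$ and $S+S$ lie in $\beta\Z$, we have \eqref{eq:nonresonant}. Finally,
$Q$ has poles at the zeros and poles of $f$ by \eqref{eq:double-pole},
and $Q\neq0$ at the other points of the domain.
\end{proof}

Suppose that $(\ell,a,b)$ is $S$-admissible in a disk. Then $1/Q$ is
holomorphic, and its zeros are double and lie exactly at the poles of
$\ell$. So there are holomorphic functions $g,\psi$ with
\begin{equation}\label{eq:g-psi}
 g^2=1/Q,\qquad \psi=\ell g.
\end{equation}
Substituting $\ell=\psi/g$ in the definition of $Q$, we obtain
\begin{equation}\label{eq:identity}
 \psi^2+\psi'g-\psi g'+a\psi g+bg^2=1.
\end{equation}
By \eqref{eq:nonresonant} and \eqref{eq:double-pole},
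\begin{equation}\label{eq:at-zeros}
 |g'(z)|\leq1/\delta\quad\text{whenever}\quad g(z)=0.
\end{equation}

All terms of \eqref{eq:identity} after the first have degree at most one
in $\psi$. The following sublinear estimate therefore bounds $\psi$ in
terms of $g$.

\begin{lem}\label{lem:sublinear}
Let $u$ be holomorphic on the closed disk $|z-z_0|\leq\rho$, where
$0<\rho\leq1$. Suppose that $|u|^2\leq L(1+|u|+|u'|)$ there, with
$L\geq1$. Then $|u(z_0)|\leq6L/\rho$.
\end{lem}

\begin{proof}
Let $m$ be the maximum of $(\rho-|z-z_0|)|u(z)|$. We may assume that
$m\geq1$. Let it be attained at $z_1$, and put $t=\rho-|z_1-z_0|$. Then
$|u|\leq2m/t$ for $|z-z_1|\leq t/2$, so $|u'(z_1)|\leq4m/t^2$. The
hypothesis at $z_1$, multiplied by $t^2$, gives
$m^2\leq L(1+5m)\leq6Lm$.
\end{proof}

Our theorems rest on two propositions. The first is local.

\begin{prop}\label{prop:local}
For every nonresonant set $S$ there is a constant $M_S$ such that
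$\ell^\#(0)\leq M_S$ whenever $(\ell,a,b)$ is $S$-admissible in $\D$ and
$|a|,|b|\leq1$.
\end{prop}

The second will be applied to $h=1/\ell$. Let $Z\subset\C$ be a set
without finite limit points, with $0\in Z$. Put
\[
 d(z)=\dist(z,Z),\qquad n(t)=\#\{p\in Z:|p|\leq t\},\qquad
 N_Z(R)=\int_1^R\frac{n(t)}t\,dt.
\]
Note that $N_Z(R)\geq\log R$ for $R\geq1$.

\begin{prop}\label{prop:global}
Let $h\not\equiv0$ be meromorphic in the plane, let $a,b$ be entire, and
let
\[
 E=1-h'+ah+bh^2\not\equiv0.
\]
Suppose that the following conditions hold in $\C\setminus Z$:
\begin{enumerate}
\item[(i)] $1/E$ and $h/E$ are holomorphic;
\item[(ii)] $d|a|+d^2|b|\leq1/300$;
\item[(iii)] $|h'|\leq M(1+|h|^2/d^2)$ away from the poles of $h$.
\end{enumerate}
Then
\[
 T(r,h)\leq C\left(N_Z(R)+\log\frac R{R-r}\right)+O(1),
 \qquad 1\leq r<R,
\]
where $C$ depends only on $M$, and the bound for the last term only on
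$h$, $Z$ and $M$.
\end{prop}

\section{The Laplace--Borel transform and the local estimate}
\label{sec:borel}

The Borel transform of an entire function $u$ of exponential type is the
germ at infinity
\[
 \B u(\xi)=\sum_{j=0}^\infty\frac{u^{(j)}(0)}{\xi^{j+1}}.
\]
From the series one reads off that
\begin{equation}\label{eq:rules}
 \B(u')=\xi\,\B u-u(0),\qquad \B(zu)=-(\B u)'.
\end{equation}
For $u\not\equiv0$, the conjugate indicator diagram $K_u$ is the least
compact convex set to whose complement $\B u$ continues holomorphically.
If $p\not\equiv0$ is a polynomial, then the transform of
$p(z)e^{\omega z}$ is rational, and $\omega$ is its only pole.

\begin{lem}\label{lem:constant}
If $u\not\equiv0$ is entire of exponential type and $u''/u$ is entire,
then $u''/u$ is constant.
\end{lem}

\begin{proof}
Put $V=u''/u$. By the lemma on the logarithmic derivative,
$T(r,V)=m(r,V)=O(\log r)$, so $V$ is a polynomial. By \eqref{eq:rules},
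\[
 V\Bigl(-\frac{d}{d\xi}\Bigr)\B u=\xi^2\,\B u-\xi u(0)-u'(0).
\]
If $\deg V\geq1$, this is a linear differential equation with polynomial
coefficients and constant leading coefficient. Hence $\B u$ extends to
an entire function. As it tends to zero at infinity, it vanishes
identically, and so does $u$. This is a contradiction.
\end{proof}

We can now solve the equation satisfied by rescaling limits.

\begin{prop}\label{prop:rigidity}
Let $g$ and $\psi$ be entire functions such that
\begin{equation}\label{eq:limit}
 \psi^2+\psi'g-\psi g'=1.
\end{equation}
Suppose that $g$ is of exponential type and satisfies
\eqref{eq:at-zeros}. Then $g$ is a polynomial of degree at most two. If
the degree is two, then $\psi(z)/g(z)\sim1/z$ as $z\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:limit} and Lemma~\ref{lem:sublinear},
\[
 |\psi(z)|\leq6\max_{|\zeta-z|\leq1}\bigl(1+|g(\zeta)|+|g'(\zeta)|\bigr),
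\]
so $\psi$ is of exponential type. Put $v=g-z\psi$. Then \eqref{eq:limit}
becomes $\psi'v-\psi v'=1$. Thus $\psi$ and $v$ are linearly independent,
have no common zeros, and satisfy $\psi''/\psi=v''/v$. This quotient is
entire, and by Lemma~\ref{lem:constant} it is a constant $\omega^2$.

Suppose that $\omega\neq0$, and write
\[
 \psi=c_+e^{\omega z}+c_-e^{-\omega z},\qquad
 v=\gamma_+e^{\omega z}+\gamma_-e^{-\omega z},\qquad
 c_+\gamma_--c_-\gamma_+\neq0.
\]
Then
\[
 g=(c_+z+\gamma_+)e^{\omega z}+(c_-z+\gamma_-)e^{-\omega z},
\]
and neither bracket vanishes identically. So $K_g$ is the segment
$[-\omega,\omega]$. By Hadamard's theorem, the diagram of a function of
exponential type with finitely many zeros is a point. Hence $g$ has a
sequence of zeros $z_j\to\infty$.

At these points \eqref{eq:limit} gives $\psi-1/\psi=g'$, so both
$\psi(z_j)$ and $1/\psi(z_j)$ are bounded, by \eqref{eq:at-zeros}. If
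$e^{\omega z_j}$ tended to infinity along a subsequence, then
$\psi(z_j)$ would tend to $\infty$ or to $0$, according as $c_+\neq0$ or
$c_+=0$. The same applies to $e^{-\omega z_j}$. Both exponentials are
therefore bounded, and so is $z_j=-v(z_j)/\psi(z_j)$. This is
impossible.

Thus $\omega=0$, and $\psi,v$ are polynomials of degree at most one. The
assertions follow from $g=v+z\psi$.
\end{proof}

To reach exponential type we use two known results. The first is the
rescaling lemma of Pang and Zalcman \cite[Lemma~2]{PZ00}. Let
$\mathcal G$ be a family of holomorphic functions in $\D$ satisfying
\eqref{eq:at-zeros}. If $\mathcal G$ is not normal, there are
$g_j\in\mathcal G$, points $z_j$ in a compact subset of $\D$, and
$\rho_j\to0^+$, such that
\begin{equation}\label{eq:rescaling}
 \widetilde g_j(\zeta)=\rho_j^{-1}g_j(z_j+\rho_j\zeta)\longrightarrow
 g(\zeta),\qquad g^\#\leq g^\#(0)=1+1/\delta,
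\end{equation}
locally uniformly in $\C$, with $g$ entire. The second is the theorem of
Clunie and Hayman \cite{CH66} that an entire function with bounded
spherical derivative is of exponential type.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Marty's criterion, it suffices to show that the functions $\ell$ in
question form a normal family. Define $g,\psi$ for each triple by
\eqref{eq:g-psi}.

\smallskip
\noindent\emph{Normality of the functions $g$.}
Suppose that it fails, and take a sequence as in \eqref{eq:rescaling}.
Put $\widetilde\psi_j(\zeta)=\psi_j(z_j+\rho_j\zeta)$. The pair
$\widetilde g_j,\widetilde\psi_j$ satisfies \eqref{eq:identity} with
coefficients $a,b$ of modulus at most $\rho_j$ and $\rho_j^2$. By
Lemma~\ref{lem:sublinear}, the $\widetilde\psi_j$ are locally bounded,
so we may assume that they converge to an entire function $\psi$. Then
\eqref{eq:limit} holds. The limit $g$ is nonconstant and of exponential
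type, and it satisfies \eqref{eq:at-zeros} by Hurwitz's theorem.
Proposition~\ref{prop:rigidity} shows that its degree is one or two.

In the first case $g$ has a zero, so $|g'|\leq1/\delta$ everywhere. This
contradicts the value of $g^\#(0)$. In the second case, take a circle
$\Gamma$ enclosing the zeros of $g$. For large $j$, the function
$\widetilde g_j$ has exactly two zeros inside $\Gamma$, both simple. The
residues $s_j,s_j'$ of
$\widetilde\psi_j/\widetilde g_j=\rho_j\ell_j(z_j+\rho_j\zeta)$ at these
points belong to $S$. But
\[
 s_j+s_j'\longrightarrow
 \frac1{2\pi i}\int_\Gamma\frac{\psi}{g}\,d\zeta=1,
\]
contrary to \eqref{eq:nonresonant}.

\smallskip
\noindent\emph{Normality of the functions $\ell$.}
Given a sequence of triples, pass to a subsequence along which $a_j,b_j$
converge and $g_j$ tends to $\infty$ or to a holomorphic function $g$.

If $g_j\to\infty$, then on each compact subset of $\D$, for large $j$,
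the function $\ell_j$ is holomorphic and $|Q_j|\leq1$. Hence
$|\ell_j|^2\leq2+|\ell_j|+|\ell_j'|$, and the $\ell_j$ are locally
bounded by Lemma~\ref{lem:sublinear}.

If $g_j\to g$, the same lemma allows us to assume that
$\psi_j\to\psi$. The limits satisfy \eqref{eq:identity}, so they have no
common zeros, even if $g\equiv0$. Therefore $\ell_j=\psi_j/g_j$ converges
locally uniformly in the spherical metric.
\end{proof}

\section{Estimates of spherical area}\label{sec:area}

Throughout this section the hypotheses of Proposition~\ref{prop:global}
are in force, and $C$ denotes constants depending at most on $M$. For
$p\in Z$ put
\[
 q_p(z)=\frac{h(z)}{z-p}.
\]
If $p$ is a point of $Z$ nearest to $z$, then (iii) gives
\begin{equation}\label{eq:pointwise}
 q_p^\#(z)\leq\frac{M+1}{d(z)}.
\end{equation}
This bound alone is insufficient, because $d^{-2}$ has a large integral
over a long annulus which separates $Z$. Such annuli need a different
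argument.

A \emph{gap} is an annulus $\rho_1<|z-c|<\rho_2$ which does not meet
$Z$, where $c\in Z$ and $0\leq\rho_1<\rho_2\leq\infty$. Its \emph{core}
is the subset on which $50\rho_1\leq|z-c|\leq\rho_2/50$.

\begin{lem}\label{lem:core}
If $A$ is the core of a gap with center $c$, then
$\iint_A(q_c^\#)^2\leq C$.
\end{lem}

\begin{proof}
Put $q(\zeta)=q_c(c+e^\zeta)$, where $\zeta=x+iy$. By conformal
invariance, it is enough to bound the integral of $(q^\#)^2$ over
$J\times[0,2\pi]$, where $J$ is any compact interval such that the
circles $|z-c|=e^x$, $x\in J$, lie in $A$.

If $\dist(x,J)<3$, then $2\rho_1\leq e^x\leq\rho_2/2$, so
$d(c+e^\zeta)\geq e^x/2$. We regard $E$ as a function of $\zeta$. Since
$h'(c+e^\zeta)=q+q'$, conditions (ii) and (iii) give, in this strip,
\begin{equation}\label{eq:strip}
 q^\#\leq4M+1,\qquad
 E=1-q-q'+\widetilde aq+\widetilde bq^2,\qquad
 3|\widetilde a|+9|\widetilde b|\leq\frac18,
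\end{equation}
with holomorphic $\widetilde a,\widetilde b$. Call $x\in J$
\emph{marked} if there is a point $\zeta$ with
\begin{equation}\label{eq:marked}
 \Rea\zeta=x,\qquad |q(\zeta)|\leq3,\qquad |E(\zeta)|\geq1/8.
\end{equation}
The set of marked points is compact, possibly empty.

\smallskip
\noindent\emph{Between two marked points.}
By (i), the function
\[
 u=\tfrac12\log\bigl(|1/E|^2+|q/E|^2\bigr)
\]
is subharmonic, and $\Delta u\geq2(q^\#)^2$ in the sense of
distributions. Its mean $I(x)=\frac1{2\pi}\int_0^{2\pi}u(x+iy)\,dy$ is
convex, and
\begin{equation}\label{eq:slopes}
 \frac1\pi\iint_{[x_1,x_2]\times[0,2\pi]}(q^\#)^2
 \leq I'(x_2+)-I'(x_1-).
\end{equation}
We claim that, for every marked $x$,
\begin{equation}\label{eq:L1}
 \int_{x-2}^{x+2}|I(t)|\,dt\leq C.
\end{equation}

Consider any sequence of functions $q_j,E_j,u_j$ as above, with the same
$M$, translated so that \eqref{eq:marked} holds at $\zeta=0$. By
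\eqref{eq:strip}, we may pass to a subsequence along which the
coefficients converge and $q_j$ converges spherically, locally uniformly
in $|\Rea\zeta|<3$. The limit of $q_j$ is finite at $0$. Off its poles,
$E_j$ converges to a function which does not vanish at $0$. So the
holomorphic functions $1/E_j$ and $q_j/E_j$ converge locally uniformly
outside a discrete subset of the strip. By the maximum principle they
converge in the whole strip. Thus the subharmonic functions $u_j$ are
locally bounded above, and $u_j(0)$ is bounded below. They are therefore
bounded in $L^1_{\mathrm{loc}}$. This proves \eqref{eq:L1}.

By convexity, \eqref{eq:L1} bounds both one-sided derivatives of $I$ at
$x$. Hence \eqref{eq:slopes} bounds the integral between the first and
the last marked points.

\smallskip
\noindent\emph{Intervals without marked points.}
There remain at most two open intervals $J'\subset J$ containing no
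marked points. Over such an interval, \eqref{eq:strip} shows that
$|q|\leq3$ implies $|q'+q-1|\leq1/4$, that is,
\begin{equation}\label{eq:linear}
 \bigl|\bigl(e^\zeta(q-1)\bigr)'\bigr|\leq e^x/4.
\end{equation}
Suppose that $|q(\zeta_0)-1|\leq1$ and $\Rea\zeta_0\in J'$. Modulo
$2\pi i$, every point over $J'$ to the right of $\zeta_0$ is reached by a
horizontal segment followed by a vertical segment of length at most
$\pi$. As long as $|q|\leq3$ on this path, integration of
\eqref{eq:linear} gives $|q-1|\leq1$ on the horizontal part, and
$|q-1|\leq1+\pi/4<2$ on the vertical part. So $|q|$ never reaches $3$,
and $|q-1|<2$ at the endpoint.

It follows that $J'$ splits into two intervals, possibly empty, with
$|q-1|>1$ over the first and $|q-1|<2$ over the second. Put
$\phi=1/(q-1)$ in the first case and $\phi=(q-1)/2$ in the second. Then
$\phi=\sum_{j\in\Z}c_je^{j\zeta}$ is holomorphic, $|\phi|\leq1$, and
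$q^\#\leq C|\phi'|$. Let $s$ be the distance from $x$ to the nearer end
of the interval. Cauchy's estimates give
$|c_je^{j\zeta}|\leq e^{-|j|s}$, so $q^\#\leq Ce^{-s}$ for $s\geq1$. For
$s<1$ we use \eqref{eq:strip}. The integral over each of these intervals
is thus at most $C$.
\end{proof}

Next we show that few gaps are needed.

\begin{lem}\label{lem:cover}
Let $0<t<t'$. The set $\{|z|<t\}\setminus Z$ is covered by the cores of
at most $2n(t')$ gaps together with a measurable set $G$ such that
\[
 \iint_G d^{-2}\leq C\left(n(t')+\frac t{t'-t}\right).
\]
\end{lem}

\begin{proof}
Let $X=\{p\in Z:|p|\leq t'\}$ and $\nu=n(t')$. Enumerate $X$ as
$p_1,\ldots,p_\nu$, choosing each $p_j$ as far as possible from the set
of its predecessors. Let $r_j$ be this distance, with $r_1=\infty$. The
$r_j$ do not increase. For every $s>0$, each point of $X$ lies at
distance less than $s$ from some $p_j$ with $r_j\geq s$.

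Let $G$ be the union of the sets
\begin{align*}
 G_1&=\{z:|z|<t,\ 200\,d(z)\geq t'-|z|\},\\
 G_j&=\{z:|z-p_j|\leq10^5r_j,\ 101\,d(z)\geq r_j\},
 \qquad 2\leq j\leq\nu.
\end{align*}
The integral of $d^{-2}$ is at most $Ct/(t'-t)$ over $G_1$, and at most
$C$ over each of the other sets.

Take $z\notin Z\cup G_1$ with $|z|<t$. Write $d=d(z)$, and let $p\in Z$
be nearest to $z$. All points of $Z$ within distance $100d$ of $p$ belong
to $X$.

Suppose first that $d/100\leq|p'-p|\leq100d$ for some $p'\in Z$. Apply
the property above to $p$ and $p'$ with $s=d/400$. We get two distinct
points $p_i,p_j$, labeled so that $i<j$, and
\[
 d/400\leq r_j\leq|p_i-p_j|\leq101d,\qquad |z-p_j|\leq102d.
\]
Hence $z\in G_j$.

Otherwise the set $Y=\{p'\in Z:|p'-p|<d/100\}\subset X$ satisfies
\begin{equation}\label{eq:cluster}
 \diam Y\leq d/50,\qquad \dist(Y,Z\setminus Y)\geq99d.
\end{equation}
Call a nonempty subset $Y$ of $X$ a \emph{cluster} if
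$\diam Y<\dist(Y,Z\setminus Y)$, the distance to the empty set being
infinite. Two clusters $Y,Y'$ are nested or disjoint. Indeed, points
$p_0\in Y\cap Y'$, $y\in Y\setminus Y'$ and $y'\in Y'\setminus Y$ would
satisfy $|p_0-y|<|p_0-y'|<|p_0-y|$. So there are at most $2\nu$ clusters.

For each cluster $Y$ fix $c\in Y$, and take the gap with center $c$ and
radii
\[
 \rho_1=\max_{y\in Y}|y-c|,\qquad \rho_2=\dist(c,Z\setminus Y).
\]
For the cluster in \eqref{eq:cluster} we have
$50\rho_1\leq d\leq|z-c|\leq1.01d\leq\rho_2/50$. Thus $z$ lies in the
core of its gap.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
For almost every $z$ there is a unique nearest point $p=p(z)$ of $Z$. Put
$\sigma(z)=q_{p}^\#(z)$ for this $p$.

\smallskip
\noindent\emph{The integral of $\sigma^2$.}
If $z$ lies in the core of a gap with center $c$, then
$|p-c|\leq\rho_1$. We have $q_p=\theta q_c$, where
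$\theta=(z-c)/(z-p)$ satisfies $1/2\leq|\theta|\leq2$ and
$|\theta'|\leq2\rho_1/|z-c|^2$. Therefore
\[
 \sigma(z)\leq2q_c^\#(z)+\frac{2\rho_1}{|z-c|^2}.
\]
By Lemma~\ref{lem:core}, the integral of $\sigma^2$ over the core is at
most $C$. Combining this with \eqref{eq:pointwise} and
Lemma~\ref{lem:cover}, we obtain
\begin{equation}\label{eq:area}
 \iint_{|z|<t}\sigma^2\leq C\left(n(t')+\frac t{t'-t}\right),
 \qquad 0<t<t'.
\end{equation}

\smallskip
\noindent\emph{Jensen's formula.}
Write $h=h_1/h_0$ with entire $h_0,h_1$ having no common zeros, and put
\[
 U_p=\tfrac12\log\bigl(|z-p|^2|h_0|^2+|h_1|^2\bigr),\qquad
 U=\min_{p\in Z}U_p=\tfrac12\log\bigl(d^2|h_0|^2+|h_1|^2\bigr).
\]
Away from $p$, the function $U_p$ is smooth and
$\Delta U_p=2(q_p^\#)^2$. Near $p$, either $U_p$ or $U_p-\log|z-p|$ is
smooth. The convex cells $\{z:d(z)=|z-p|\}$ form a locally finite tiling,
and $U=U_p$ on the cell of $p$. Apply Green's formula on each cell. The
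edges contribute a nonpositive measure to $\Delta U$, since near an
interior point of an edge $U$ is the minimum of two smooth functions.
Hence the signed measure $\mu=\Delta U/(2\pi)$ satisfies
\[
 \mu(\{|z|<t\})\leq n(t)+\frac1\pi\iint_{|z|<t}\sigma^2.
\]
For $1\leq t\leq r$ use \eqref{eq:area} with $t'=\sqrt{tR}$, and note
that $t/(t'-t)\leq2R/(R-t)$. Jensen's formula gives
\begin{align}
 \frac1{2\pi}\int_0^{2\pi}U(re^{i\varphi})\,d\varphi
 &\leq C\int_1^r\left(n\bigl(\sqrt{tR}\bigr)+\frac R{R-t}\right)
       \frac{dt}t+O(1)\notag\\
 &\leq C\left(2N_Z(R)+\log R+\log\frac R{R-r}\right)+O(1).
 \label{eq:jensen}
\end{align}

\smallskip
\noindent\emph{Comparison with the characteristic.}
Up to a bounded term, $T(r,h)$ is the mean over $|z|=r$ of
\[
 \tfrac12\log\bigl(|h_0|^2+|h_1|^2\bigr)\leq U+2\log\bigl(1+d^{-1/2}\bigr).
\]
Let $R'=(r+R)/2$. On this circle,
\[
 d(z)^{-1/2}\leq(R'-r)^{-1/2}+\sum_{p\in Z,\ |p|\leq R'}|z-p|^{-1/2}.
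\]
Since $r\geq1$, each term of the sum has mean at most $C$. The number of
terms is $n(R')\leq2RN_Z(R)/(R-r)$. By concavity of the logarithm, the
mean of $\log(1+d^{-1/2})$ is at most
\[
 \log\left(C\,\frac R{R-r}\bigl(1+N_Z(R)\bigr)\right)
 \leq N_Z(R)+\log\frac R{R-r}+C.
\]
Together with \eqref{eq:jensen} and $\log R\leq N_Z(R)$, this proves the
proposition.
\end{proof}

Nothing was assumed about the behavior of $h$ or $E$ at the points of
$Z$. This is why multiplicities do not appear in our inequalities.

\section{Proofs of the inequalities}\label{sec:completion}

We first treat the general differential polynomial \eqref{eq:P}. Put
\[
 \tau=\max\{0,\ 2+2\deg a_1,\ 2+\deg a_0\},
\]
where the zero polynomial has degree $-\infty$.

\begin{thm}\label{thm:quadratic}
Let $f$ be nonconstant and meromorphic in the plane, and let
$P\not\equiv0$ be given by \eqref{eq:P}, with $\alpha\neq1/2$. Then
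\[
 T(r,f'/f)\leq C_\alpha\left(\Nb(R,1/P)+\log\frac{R^2}{R-r}\right)
 +O(R^\tau),\qquad 1\leq r<R,
\]
where $C_\alpha$ depends only on $\alpha$. For $\alpha=1/2$ the same
holds with $\Nb(R,1/(fP))$ in place of $\Nb(R,1/P)$.
\end{thm}

\begin{proof}
Let $(\ell,a,b)$ and $S$ be as in Lemma~\ref{lem:admissible}, and put
$h=1/\ell$. Let $Z$ consist of the origin, the zeros excluded in that
lemma, and an auxiliary set $Z_0$ chosen to ensure condition (ii) of
Proposition~\ref{prop:global}.

If $\tau=0$, then $a=b=0$ and we take $Z_0=\varnothing$. Otherwise
$|a|^2+|b|=O((1+|z|)^{\tau-2})$. In this case we take, for each
$j\geq0$, the points of a square grid of mesh
$\varepsilon2^{-j(\tau-2)/2}$ lying in $2^j-1\leq|z|\leq2^{j+1}$. Then
(ii) holds if $\varepsilon$ is small, and $Z_0$ has $O(t^\tau)$ points in
$|z|\leq t$. In both cases $N_Z(R)$ is at most the counting function in
the statement plus $\log R+O(R^\tau)$.

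We have $E=h^2Q\not\equiv0$. In any disk disjoint from $Z$,
\eqref{eq:g-psi} gives $1/E=\psi^2$ and $h/E=g\psi$. This proves (i).

To check (iii), fix $z\notin Z$ and put $\rho=d(z)/2$. The triple
\[
 \bigl(\rho\,\ell(z+\rho\zeta),\ \rho\,a(z+\rho\zeta),\
       \rho^2b(z+\rho\zeta)\bigr)
\]
is $S$-admissible in $\D$. Its last two entries are bounded by $1$, by
(ii) and the inequality $d(z+\rho\zeta)\geq\rho$. A function and its
reciprocal have the same spherical derivative, so
Proposition~\ref{prop:local} gives
$|h'(z)|\leq M_S(1+|h(z)|^2/\rho^2)$. Thus (iii) holds with $M=4M_S$.

It remains to apply Proposition~\ref{prop:global} and use
$T(r,f'/f)=T(r,h)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is the case $\alpha=a_0=a_1=0$ of
Theorem~\ref{thm:quadratic}. To deduce \eqref{eq:FHP}, put
\[
 \Phi(r)=\Nb(r,1/(ff''))+\log r,\qquad R=r+1/\Phi(r).
\]
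By Borel's growth lemma \cite[Lemma~2.4]{Hay64}, we have
$\Phi(R)\leq2\Phi(r)$ outside a set of finite measure. For these $r$,
\[
 \log\frac{R^2}{R-r}=2\log R+\log\Phi(r)\leq5\Phi(r),
\]
and hence $T(r,f'/f)\leq7C\Phi(r)+O(1)$.
\end{proof}

Here are the two consequences announced in the introduction.

\begin{cor}\label{cor:few-zeros}
Let $f$ be meromorphic in the plane, with $f''\not\equiv0$.
\begin{enumerate}
\item[(a)] If $\Nb(r,1/(ff''))=o(T(r,f'/f))$ as $r\to\infty$ through a
set of infinite measure, then $f$ has one of the forms
\eqref{eq:exceptions}.
\item[(b)] The order of $f'/f$, finite or not, equals the exponent of
convergence of the distinct zeros of $ff''$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), the estimate \eqref{eq:FHP} gives $T(r,f'/f)=O(\log r)$ along an
unbounded sequence, so $f'/f$ is rational. The hypothesis then says that
$\Nb(r,1/(ff''))=o(\log r)$ along such a sequence. Hence $ff''$ has no
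zeros, and Langley's theorem \cite{Lan93} gives \eqref{eq:exceptions}.

In (b), Theorem~\ref{thm:main} with $R=2r$ shows that the order is at
most the exponent of convergence. Conversely, each zero of $ff''$ is a
pole of $f'/f$ or a zero of $(f'/f)'+(f'/f)^2$, and the order of the
last function does not exceed that of $f'/f$.
\end{proof}

Proposition~\ref{prop:global} also applies to Hayman's problem on $ff'$.
Yamanoi's theorem bounds $T(r,f)$ by a multiple of $N(r,1/(ff'-1))$
outside a set of logarithmic density zero; see \cite{FW13,AP20}. We
obtain a bound by the distinct zeros, valid for all radii.

\begin{thm}\label{thm:product}
There is an absolute constant $C$ such that every nonconstant meromorphic
function $f$ in the plane satisfies
\[
 T(r,f)\leq C\left(\Nb\Bigl(R,\frac1{ff'-1}\Bigr)
       +\log\frac{R^2}{R-r}\right)+O(1),\qquad 1\leq r<R.
\]
\end{thm}

\begin{proof}
Take $h=f^2/2$ and $a=b=0$. Then $E=1-ff'\not\equiv0$, since $f^2$ cannot
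be a polynomial of degree one. Let $Z$ consist of $0$ and the zeros of
$E$. At a pole of $h$ both $1/E$ and $h/E$ vanish, so (i) holds.
Condition (ii) is trivial.

The meromorphic functions $F$ in $\D$ with $FF'\neq1$ form a normal
family \cite{BE95,CF95}. Hence so do the functions $F^2/2$, and
$(F^2/2)^\#(0)\leq M$ for an absolute constant $M$. Applied to
\[
 F(\zeta)=d(z)^{-1/2}f\bigl(z+d(z)\zeta\bigr),\qquad z\notin Z,
\]
this is condition (iii). Since $T(r,h)=2T(r,f)+O(1)$,
Proposition~\ref{prop:global} gives the result.
\end{proof}

The values of $\alpha$ excluded in \eqref{eq:P} are true exceptions. The
function $ff''-\alpha f'^2$ has no zeros when $\alpha=1$ and $f=\sin z$,
and also when $\alpha=1+1/m$ and $f=(1+e^z)^{-m}$. In both cases $f'/f$
is transcendental. Some term accounting for the coefficients is necessary
too: for $f=1/\cosh z$, the function $ff''-f^2=-2/\cosh^4z$ has no zeros.
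We have not determined whether the exponent $\tau$ can be lowered, or
whether the zeros of $f$ need to be counted when $\alpha=1/2$. Since the
proofs use compactness, they give no numerical value for the constant in
Theorem~\ref{thm:main}.

\begin{thebibliography}{ENZ26}

\bibitem[AP20]{AP20}
T.~T.~H.~An and N.~V.~Phuong, \emph{A note on Hayman's conjecture},
arXiv:2003.08846.

\bibitem[Ber95]{Ber95}
W.~Bergweiler, \emph{On the zeros of certain homogeneous differential
polynomials}, Arch. Math. \textbf{64} (1995), 199--202.

\bibitem[Ber01]{Ber01}
W.~Bergweiler, \emph{Normality and exceptional values of derivatives},
Proc. Amer. Math. Soc. \textbf{129} (2001), 121--129.

\bibitem[BE95]{BE95}
W.~Bergweiler and A.~Eremenko, \emph{On the singularities of the inverse
to a meromorphic function of finite order}, Rev. Mat. Iberoamericana
\textbf{11} (1995), 355--373.

\bibitem[CF95]{CF95}
H.~H.~Chen and M.~L.~Fang, \emph{On the value distribution of $f^nf'$},
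Sci. China Ser.~A \textbf{38} (1995), 789--798.

\bibitem[Clu62]{Clu62}
J.~Clunie, \emph{On integral and meromorphic functions}, J. London Math.
Soc. \textbf{37} (1962), 17--27.

\bibitem[CH66]{CH66}
J.~Clunie and W.~K.~Hayman, \emph{The spherical derivative of integral
and meromorphic functions}, Comment. Math. Helv. \textbf{40} (1966),
117--148.

\bibitem[ENZ26]{ENZ26}
A.~Eremenko, T.~W.~Ng and T.~Zhang, \emph{Entire solutions of higher
order Briot--Bouquet equations}, arXiv preprint, October 2026.

\bibitem[FW13]{FW13}
M.~Fang and Y.~Wang, \emph{A note on the conjectures of Hayman, Mues and
Gol'dberg}, Comput. Methods Funct. Theory \textbf{13} (2013), 533--543.

\bibitem[Fra76]{Fra76}
G.~Frank, \emph{Eine Vermutung von Hayman \"uber Nullstellen meromorpher
Funktionen}, Math. Z. \textbf{149} (1976), 29--36.

\bibitem[FH86]{FH86}
G.~Frank and S.~Hellerstein, \emph{On the meromorphic solutions of
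non-homogeneous linear differential equations with polynomial
coefficients}, Proc. London Math. Soc. (3) \textbf{53} (1986), 407--428.

\bibitem[FHP77]{FHP77}
G.~Frank, W.~Hennekemper and G.~Polloczek, \emph{\"Uber die Nullstellen
meromorpher Funktionen und deren Ableitungen}, Math. Ann. \textbf{225}
(1977), 145--154.

\bibitem[Hay59]{Hay59}
W.~K.~Hayman, \emph{Picard values of meromorphic functions and their
derivatives}, Ann. of Math. (2) \textbf{70} (1959), 9--42.

\bibitem[Hay64]{Hay64}
W.~K.~Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford,
1964.

\bibitem[HL19]{HL19}
W.~K.~Hayman and E.~F.~Lingham, \emph{Research Problems in Function
Theory}, Springer, 2019; arXiv:1809.07200.

\bibitem[Lan93]{Lan93}
J.~K.~Langley, \emph{Proof of a conjecture of Hayman concerning $f$ and
$f''$}, J. London Math. Soc. (2) \textbf{48} (1993), 500--514.

\bibitem[Lan94]{Lan94}
J.~K.~Langley, \emph{On second order linear differential polynomials},
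Results Math. \textbf{26} (1994), 51--82.

\bibitem[Lan96]{Lan96}
J.~K.~Langley, \emph{A lower bound for the number of zeros of a
meromorphic function and its second derivative}, Proc. Edinburgh Math.
Soc. \textbf{39} (1996), 171--185.

\bibitem[Mue71]{Mue71}
E.~Mues, \emph{\"Uber eine Vermutung von Hayman}, Math. Z. \textbf{119}
(1971), 11--20.

\bibitem[Mue78]{Mue78}
E.~Mues, \emph{\"Uber die Nullstellen homogener Differentialpolynome},
Manuscripta Math. \textbf{23} (1978), 325--341.

\bibitem[PZ00]{PZ00}
X.~Pang and L.~Zalcman, \emph{Normal families and shared values}, Bull.
London Math. Soc. \textbf{32} (2000), 325--331.

\bibitem[Yam13]{Yam13}
K.~Yamanoi, \emph{Zeros of higher derivatives of meromorphic functions in
the complex plane}, Proc. London Math. Soc. (3) \textbf{106} (2013),
703--780.

\end{thebibliography}

\end{document}
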